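\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}

\title[The Borwein--Choi conjecture]{Littlewood polynomials with all zeros on the unit circle and the Borwein--Choi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

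\begin{document}

\begin{abstract}
Let $P(x)$ be a polynomial of degree $N-1$ whose coefficients all equal $\pm1$. We prove that the zeros of $P(x)$ all lie on the unit circle if and only if
\[
P(x)=\pm\Phi_{p_1}(\pm x)\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}})
\]
for some factorization $N=p_1\cdots p_r$ into primes. Borwein and Choi conjectured this in 1999 and proved it when $N$ is odd or a power of $2$. As applications, we count these polynomials exactly, and we determine the eventually periodic power series with coefficients $\pm1$ that have no zeros in the unit disc.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $P(x)=\sum_{k=0}^{N-1}a_kx^k$ be a polynomial with $a_k\in\{-1,1\}$ for every $k$. Such a polynomial is known as a \emph{Littlewood polynomial} of length $N$. It is said to be \emph{cyclotomic} if its zeros all lie on the unit circle $\Sone$, or equivalently, if its Mahler measure is $1$. By Kronecker's theorem, $\pm P(x)$ is then a product of the irreducible cyclotomic polynomials $\Phi_n(x)$.

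There is a simple way to produce examples. For a prime $p$, we have $\Phi_p(x)=1+x+\cdots+x^{p-1}$. If $N=p_1p_2\cdots p_r$, where the primes $p_i$ may repeat and may come in any order, then each integer $0\le k<N$ has a unique expansion $k_1+k_2p_1+\cdots+k_rp_1\cdots p_{r-1}$ with $0\leq k_i<p_i$. It follows that
\begin{equation}
\label{eqn:nested}
\pm\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1p_2\cdots p_{r-1}})
\end{equation}
is a cyclotomic Littlewood polynomial of length $N$ for every choice of the signs.

Borwein and Choi \cite{BC} conjectured that there are no other examples. By studying Graeffe's root squaring map, they characterized the cyclotomic polynomials with odd coefficients, and they proved their conjecture when $N$ is odd and when $N$ is a power of $2$. Thangadurai \cite{Th} treated separable polynomials of length $2^ap^b$, where $p$ is an odd prime. Using Ramanujan sums, Akhtari and Choi \cite{AC} proved the conjecture for all polynomials of length $2^ap^b$ and for separable polynomials of any length. Another approach was proposed by Hong and Cao \cite{HC}, and the norms of the polynomials \eqref{eqn:nested} were studied by Borwein, Choi, and Ferguson \cite{BCF}. The conjecture complements the theorem of Borwein, Dobrowolski, and Mossinghoff \cite{BDM}, which resolves Lehmer's problem for Littlewood polynomials having no cyclotomic factor at all.

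To the best of our knowledge, the general case has remained open. Here we settle it.

\begin{theorem}
\label{thm:main}
Let $N\geq1$. A Littlewood polynomial of length $N$ is cyclotomic if and only if it has the form \eqref{eqn:nested} for some primes $p_1,\ldots,p_r$ with $p_1\cdots p_r=N$.
\end{theorem}

The representation \eqref{eqn:nested} is not unique, but the proof gives a parametrization without repetitions. Let $H(N)$ be the number of ways to write $N$ as an ordered product of integers greater than $1$.

\begin{corollary}
\label{cor:count}
For each $N\geq2$, there are exactly $4H(N)$ cyclotomic Littlewood polynomials of length $N$.
\end{corollary}

The parametrization is best expressed in terms of the square waves
\[
w_n(k):=(-1)^{\lfloor k/n\rfloor}.
\]
By a \emph{chain} we mean a finite, possibly empty, set of positive integers which is totally ordered by divisibility. Let $\D$ denote the open unit disc.

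\begin{theorem}
\label{thm:series}
Let $(a_k)_{k\geq0}$ be an eventually periodic sequence with values in $\{-1,1\}$ and $a_0=1$. The following are equivalent.
\begin{enumerate}
\item The series $\sum_{k\ge0}a_kx^k$ has no zeros in $\D$.
\item There is a chain $T$ such that $a_k=\prod_{n\in T}w_n(k)$ for all $k\geq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Periodicity cannot be dropped. An identity of Gauss shows that
\[
\sum_{k=0}^{\infty}(-1)^{\lfloor\sqrt{k}\rfloor}x^k=\frac{1}{1-x}\sum_{j\in\Z}(-1)^jx^{j^2}=\frac{1}{1-x}\prod_{n=1}^{\infty}\frac{1-x^n}{1+x^n},
\]
and this series has no zeros in $\D$.
\end{remark}

A congruence modulo $4$ shows that the coefficients of a cyclotomic Littlewood polynomial are given, up to sign, by $\prod_{n\in T}w_n(k)$ for a certain finite set $T$. The difficulty is to prove that $T$ contains its least common multiple. We do this by comparing two expressions for the Fourier coefficients of a product of two periodic sequences. One expression is arithmetic. The other is a sum of products of residues, and for suitable frequencies this sum has no cancellation, because a self-reciprocal function is essentially real on $\Sone$.

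Several ingredients have classical antecedents. Lemma \ref{lem:mod2} is a form of the characterization in \cite{BC}, where the product $P(x)P(-x)$ also plays the central role. Lemma \ref{lem:descent} constrains integer coefficients through the sum of their squares, an idea which goes back to Ljunggren \cite{Lj}. Lemma \ref{lem:herglotz} uses the exponential representation of functions with positive real part (see \cite{AD}). We do not rely on any previously known case of the conjecture.

Section \ref{sec:quotients} introduces the rational functions that we work with, and Section \ref{sec:prelims} translates the problem into their language. Section \ref{sec:flat} contains the two main estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Corollary \ref{cor:count} and Theorem \ref{thm:series} are deduced in Section \ref{sec:applications}.

\section{Cyclotomic quotients}
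\label{sec:quotients}

Throughout, the word \emph{order} refers to the multiplicative order of a root of unity, and never to the multiplicity of a zero or pole. A root of unity of order $2^jd$, with $d$ odd, is said to have \emph{class} $d$ and \emph{level} $j$. If an element of $\Q(x)$ has a zero or pole at a root of unity, then it has a zero or pole of the same multiplicity at every root of unity of the same order.

\subsection{The group $\Gamma$}

Let $\Gamma$ be the subgroup of $\Q(x)^\times$ generated by the functions
\[
\tau_n(x):=\frac{1-x^n}{1+x^n},\qquad n\geq1.
\]
We write a typical element as
\begin{equation}
\label{eqn:G}
G(x)=\prod_{n\geq1}\tau_n(x)^{f_n}=1+\sum_{k=1}^{\infty}g_kx^k,
\end{equation}
where the $f_n$ are integers, almost all zero. Define
\[
T(G):=\{n: f_n\text{ is odd}\},
\]
and let $c_G(k)\in\{0,1\}$ be the parity of the number of elements of $T(G)$ which divide $k$. Part (1) of the next lemma shows that $G$ determines the exponents $f_n$, so these definitions make sense.

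\begin{lemma}
\label{lem:basic}
If $G$ is given by \eqref{eqn:G}, then the following hold.
\begin{enumerate}
\item If $f_n\neq0$, then $G$ has a zero or pole whose order is a multiple of $2n$.
\item In each class, $G$ has as many zeros as poles, counted with multiplicity.
\item For $k\geq1$, we have $g_k\in\Z$ and $g_k\equiv2c_G(k)\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $n'$ be the largest multiple of $n$ with $f_{n'}\neq0$. The only factor in \eqref{eqn:G} with a zero or pole of order $2n'$ is $\tau_{n'}^{f_{n'}}$.

For (2), it is enough to consider $\tau_n$. If $2^v\parallel n$ and $d$ is odd, then each of $1-x^n$ and $1+x^n$ has $2^v\varphi(d)$ zeros of class $d$ when $d\mid n$, and none otherwise.

Part (3) follows by multiplying the congruences $\tau_n^{\pm1}\equiv1+2\sum_{j\geq1}x^{jn}\pmod 4$.
\end{proof}

We call $G\in\Gamma$ \emph{flat} if $g_k\in\{0,\pm2\}$ for every $k\geq1$. By Lemma \ref{lem:basic} (3), this is equivalent to
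\begin{equation}
\label{eqn:flat}
g_k^2=4c_G(k)\qquad(k\geq1).
\end{equation}
We call $G$ \emph{alternating} if every Taylor coefficient of $G(x)/(1-x)$ is $\pm1$. Alternating elements are flat.

\subsection{Residues and mean values}

Let $U(x)=\sum_{k\ge0} u_kx^k\in\Q(x)$ be finite at $\infty$, and suppose that its poles are roots of unity. If the $u_k$ are bounded, then $U(x)=O(1/(1-|x|))$ in $\D$, so the poles are simple. Whenever the poles are simple, we put
\[
\rho_U(\zeta):=\lim_{x\to\zeta}(1-x/\zeta)U(x)
\]
for each root of unity $\zeta$. This number is nonzero precisely when $\zeta$ is a pole. The partial fraction expansion of $U$ gives
\begin{equation}
\label{eqn:fourier}
u_k=\sum_{\zeta}\rho_U(\zeta)\zeta^{-k}=\sum_{\zeta}\overline{\rho_U(\zeta)}\,\zeta^{k}\qquad(k\geq1).
\end{equation}
In particular, $(u_k)_{k\geq1}$ is periodic. We write $\langle\,\cdot\,\rangle$ for the mean value of a periodic function of $k\geq1$. For every root of unity $\omega$, we obtain
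\begin{equation}
\label{eqn:parseval}
\langle u_k^2\,\omega^k\rangle=\sum_{\zeta}\overline{\rho_U(\zeta)}\,\rho_U(\zeta\omega).
\end{equation}

Now let $G\in\Gamma$. Since $\tau_n(e^{i\theta})=-i\tan(n\theta/2)$, we have
\begin{equation}
\label{eqn:real}
G(e^{i\theta})=\kappa\,\widetilde{G}(\theta),
\end{equation}
where $\kappa$ is a power of $i$ and $\widetilde G$ is a meromorphic function which is real on $\R$. If the poles of $G$ are simple, then $\rho_G(e^{i\alpha})=-i\kappa\Res_{\alpha}\widetilde G$. Therefore
\begin{equation}
\label{eqn:phase}
\text{the numbers $\rho_G(\zeta)$ are either all real or all purely imaginary.}
\end{equation}

To determine signs, we use the following observation, which we call the \emph{sign rule}. Suppose that a real meromorphic function has no zero or pole in an interval $(\alpha,\beta)$, and let $s$ be its sign there. If it has a simple pole at $\alpha$, then the residue has sign $s$. If it has a simple pole at $\beta$, then the residue has sign $-s$.

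\section{Preliminary lemmas and reductions}
\label{sec:prelims}

We first attach an alternating element of $\Gamma$ to each cyclotomic Littlewood polynomial.

\begin{lemma}
\label{lem:reduction}
If $P$ is a cyclotomic Littlewood polynomial of length $N$ with $P(0)=1$, then $G(x)=(1-x)P(x)/(1-x^N)$ is an alternating element of $\Gamma$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $P(x)/(1-x^N)$ are $\pm1$, so we need only show that $G\in\Gamma$. By Kronecker's theorem and the equality $G(0)=1$, the function $G$ is a finite product of integral powers of the binomials $1-x^n$. Applying the identity $1-x^{2n}=(1-x^n)^2/\tau_n(x)$ repeatedly, we may write
\[
G(x)=G_1(x)\prod_{n\text{ odd}}(1-x^n)^{b_n}
\]
with $G_1\in\Gamma$. Both $G$ and $G_1$ reduce to $1$ in $\F_2(x)$, and hence so does the last product. If some $b_n$ were nonzero, then for the largest such $n$, the reduced product would have a zero or pole at a primitive $n$-th root of unity in $\overline{\F}_2$. Thus $G=G_1$.
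\end{proof}

Let $G$ be alternating, and write $G(x)/(1-x)=\sum_{k\ge0} a_kx^k$. Then $a_0=1$ and $g_k=a_k-a_{k-1}$, so \eqref{eqn:flat} gives $a_k=(-1)^{c_G(k)}a_{k-1}$. It follows that
\begin{equation}
\label{eqn:waves}
a_k=\prod_{n\in T(G)}w_n(k)\qquad(k\geq0).
\end{equation}

The next lemma restricts the zeros and poles of $G$.

\begin{lemma}
\label{lem:mod2}
Let $P$ be a Littlewood polynomial of length $L=2^tM$, where $M$ is odd, and put $Q(x)=(1-x)P(x)$. Suppose that $G(x)=Q(x)/(1-\varepsilon x^L)$ belongs to $\Gamma$ for some $\varepsilon\in\{-1,1\}$. Let $\cE$ be the set of $d\mid M$ such that $\Phi_{2^{t+1}d}$ divides $Q$.
\begin{enumerate}
\item The class of every zero of $Q$ divides $M$.
\item If $d\in\cE$, then the zeros of $Q$ of class $d$ are simple and have level $t+1$.
\item If $d\notin\cE$, then the zeros of $Q$ of class $d$ have level at most $t$.
\item The exponents of $G$ satisfy $f_n=0$ unless $n\mid L$.
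\end{enumerate}
\end{lemma}

\begin{proof}
The zeros of $Q$ are roots of unity, so $Q=\pm\prod\Phi_{2^jd}^{e(j,d)}$, where $j\geq0$ and $d$ is odd. Modulo $2$, we have
\[
Q\equiv1+x^L\equiv\prod_{d\mid M}\Phi_d^{2^t}\qquad\text{and}\qquad\Phi_{2^jd}\equiv\Phi_d^{\varphi(2^j)}.
\]
The polynomials $\Phi_d$ with $d$ odd are pairwise coprime in $\F_2[x]$. Hence $\sum_j\varphi(2^j)e(j,d)$ equals $2^t$ if $d\mid M$, and it equals $0$ otherwise. Since $\varphi(2^{t+1})=2^t$, this proves (1), (2), and (3). In particular, the order of each zero or pole of $G$ divides $2L$, and (4) follows from Lemma \ref{lem:basic} (1).
\end{proof}

We also record an elementary fact about roots of unity.

\begin{lemma}
\label{lem:roots}
Let $d$ and $d'$ be odd. Every root of unity $\omega$ of order $\lcm(d,d')$ can be written as $\zeta'/\zeta$, where $\zeta$ has order $d$ and $\zeta'$ has order $d'$.
\end{lemma}

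\begin{proof}
By the Chinese remainder theorem, we may assume that $d$ and $d'$ are powers of one odd prime. If $d<d'$, choose any $\zeta$ of order $d$ and put $\zeta'=\omega\zeta$. If $d>d'$, choose any $\zeta'$ of order $d'$ and put $\zeta=\zeta'/\omega$. If $d=d'$, take $\zeta=\omega$ and $\zeta'=\omega^2$.
\end{proof}

\section{Flat quotients}
\label{sec:flat}

This section has two parts. We first show that flatness survives the removal of all the factors $\tau_n$ with $n$ odd. We then study the flat elements that remain when this operation has been repeated as often as possible.

\subsection{Removing the odd indices}

\begin{lemma}
\label{lem:descent}
If $G=\prod_n\tau_n^{f_n}$ is flat, then so is $\prod_n\tau_n^{f_{2n}}$.
\end{lemma}

\begin{proof}
Let $E=\prod_{n\text{ even}}\tau_n^{f_n}=1+\sum_{k\geq1}e_kx^k$. Since $\tau_{2n}(x)=\tau_n(x^2)$, it suffices to show that $E$ is flat. We have $\tau_n(-x)=1/\tau_n(x)$ for odd $n$, so
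\[
E(x)^2=G(x)G(-x).
\]
The poles of $G$ are simple. Hence the poles of $E$ are simple, and $\rho_E(\zeta)^2=\rho_G(\zeta)\rho_G(-\zeta)$ for every root of unity $\zeta$. Applying \eqref{eqn:parseval} and \eqref{eqn:phase} to both $E$ and $G$, and then \eqref{eqn:flat}, we find that
\[
\langle e_k^2\rangle=\Big|\sum_\zeta\rho_E(\zeta)^2\Big|
=\Big|\sum_\zeta\overline{\rho_G(\zeta)}\,\rho_G(-\zeta)\Big|
=\big|\langle(-1)^kg_k^2\rangle\big|=4\big|\langle(-1)^kc_G(k)\rangle\big|.
\]

The set $T(G/E)$ consists of odd integers, so $c_{G/E}$ has an odd period, and therefore $\langle(-1)^kc_{G/E}(k)\rangle=0$. Moreover, $|c_G(k)-c_{G/E}(k)|=c_E(k)$ for every $k$. Thus
\[
\langle e_k^2\rangle=4\big|\langle(-1)^k(c_G(k)-c_{G/E}(k))\rangle\big|\leq4\langle c_E(k)\rangle.
\]
On the other hand, Lemma \ref{lem:basic} (3) shows that the periodic sequence $e_k^2-4c_E(k)$ is nonnegative. Its mean is at most zero, so it vanishes identically.
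\end{proof}

\subsection{Adjacent zeros and poles}

We begin with an inequality for the pairs consisting of a pole and a zero which are as close together as possible.

\begin{lemma}
\label{lem:herglotz}
Let $K\in\Gamma$ have only simple zeros and poles, and let $0<\delta\leq\pi$. Let $A$ (resp.\ $B$) be the set of $\theta\in\R$ such that $e^{i\theta}$ is a pole (resp.\ zero) of $K$. Suppose that distinct points of $A$ are at least $2\delta$ apart, that the same is true of $B$, and that $|\alpha-\beta|\geq\delta$ for all $\alpha\in A$ and $\beta\in B$. Put
\[
F(x):=\frac{K(x)}{K(e^{i\delta}x)},\qquad A^*:=\{\alpha\in A\cap[0,2\pi):\alpha+\delta\in B\}.
\]
Then $\lambda_\alpha:=\lim_{x\to e^{i\alpha}}(1-xe^{-i\alpha})^2F(x)$ is positive for each $\alpha\in A^*$, and
\[
\sum_{\alpha\in A^*}\lambda_\alpha\leq2\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:real}, we have $F(e^{i\theta})=\widetilde K(\theta)/\widetilde K(\theta+\delta)$. For $\alpha\in A^*$, this gives
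\[
\lambda_\alpha=-\Res_\alpha\widetilde K\cdot\Res_{\alpha+\delta}(1/\widetilde K).
\]
The interval $(\alpha,\alpha+\delta)$ contains no point of $A\cup B$, so $\lambda_\alpha>0$ by the sign rule.

For the upper bound, we will multiply $F$ by a function which makes its real part nonnegative. We have $K(x)=\prod_\beta(1-xe^{-i\beta})/\prod_\alpha(1-xe^{-i\alpha})$, where $\alpha$ and $\beta$ run over $A$ and $B$ modulo $2\pi$. The two products have the same number of factors. Take the branch of $\log F$ in $\D$ which vanishes at $0$. Since $\arg(1-e^{iu})=(u-\pi)/2$ for $0<u<2\pi$, the bounded harmonic function $\im\log F$ is the Poisson integral of
\[
\pi(\one_{J_B}-\one_{J_A}),\qquad\text{where}\quad J_A:=\bigcup_{\alpha\in A}(\alpha-\delta,\alpha),\quad J_B:=\bigcup_{\beta\in B}(\beta-\delta,\beta).
\]
All of these intervals are disjoint.

Let $\Lambda:=A\cup(B-\delta)$, and define the $2\pi$-periodic Lipschitz function
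\[
b(\theta):=\min\{\delta,\operatorname{dist}(\theta,\Lambda)\}.
\]
By the spacing hypotheses, $\Lambda$ has no point in $(\alpha-2\delta,\alpha)$ when $\alpha\in A$, and no point in $(\beta-\delta,\beta+\delta)$ when $\beta\in B$. Consequently,
\begin{equation}
\label{eqn:b}
b(\theta)=\alpha-\theta\ \text{ on }[\alpha-\delta,\alpha],\qquad b(\theta)=\theta-(\beta-\delta)\ \text{ on }[\beta-\delta,\beta].
\end{equation}
Thus $b'=-1$ on $J_A$, $b'=1$ on $J_B$, and $|b'|\leq1$ almost everywhere. It follows that
\begin{equation}
\label{eqn:arg}
\Big|\pi(\one_{J_B}-\one_{J_A})-\frac{\pi}{2}b'\Big|\leq\frac\pi2\quad\text{almost everywhere.}
\end{equation}

Let $W$ be a holomorphic function in $\D$ whose real part is the Poisson integral of $b$, and put $\Psi(x):=\frac\pi2xW'(x)$. Then $\im\Psi=-\frac\pi2\partial_\theta\re W$ is the Poisson integral of $-\frac\pi2b'$. By \eqref{eqn:arg}, the function $C:=Fe^{\Psi}$ has nonnegative real part in $\D$, and $C(0)=1$. The Herglotz representation theorem \cite[Chapter 1]{Du} provides a probability measure $\nu$ on $\Sone$ such that $C(x)=\int\frac{\xi+x}{\xi-x}\,d\nu(\xi)$. By dominated convergence,
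\begin{equation}
\label{eqn:atom}
\lim_{r\to1^-}(1-r)C(re^{i\alpha})=2\nu(\{e^{i\alpha}\}).
\end{equation}

It remains to bound $|e^\Psi|$ from below. For $y>0$, the Poisson formula for a half-plane gives
\[
\re W(e^{-y+i\alpha})=\frac1\pi\int_{\R}\frac{y}{u^2+y^2}\,b(\alpha+u)\,du.
\]
Applying $-\frac\pi2\partial_y$, we obtain
\[
\re\Psi(e^{-y+i\alpha})=-\frac12\int_{\R}\frac{u^2-y^2}{(u^2+y^2)^2}\,b(\alpha+u)\,du.
\]
Let $\alpha\in A^*$ and $0<y<\delta$. By \eqref{eqn:b} with $\beta=\alpha+\delta$, we have $b(\alpha+u)=|u|$ for $|u|\leq\delta$. For $|u|>\delta$, the kernel is positive and $b(\alpha+u)\leq\delta$. An integration by parts now yields
\[
\re\Psi(e^{-y+i\alpha})\geq-\int_0^\infty\frac{u^2-y^2}{(u^2+y^2)^2}\min\{u,\delta\}\,du
=-\int_0^\delta\frac{u\,du}{u^2+y^2}=\log\frac{y}{\sqrt{\delta^2+y^2}}.
\]
Inserting this into \eqref{eqn:atom} with $r=e^{-y}$, we see that $2\nu(\{e^{i\alpha}\})\geq\lambda_\alpha/\delta$. The lemma follows on summing over $\alpha\in A^*$.
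\end{proof}

When $K$ is flat, the sum in Lemma \ref{lem:herglotz} also has an arithmetic meaning. This leads to the following result.

\begin{theorem}
\label{thm:top}
Let $K=\prod_{n\text{ odd}}\tau_n^{f_n}\neq1$ be flat, and suppose that the set $\cD$ of orders of its poles consists of odd integers. Then there exists $m\in\cD\cap T(K)$ which is divisible by every element of $\cD\cup T(K)$.
\end{theorem}

\begin{proof}
The poles of $K$ are simple. Since $K(-x)=1/K(x)$, its zeros are the negatives of its poles, and they are simple as well. By Lemma \ref{lem:basic} (1), the set $\cD$ is nonempty and
\begin{equation}
\label{eqn:divides}
\text{each element of $T(K)$ divides an element of $\cD$.}
\end{equation}
Define
\[
m:=\max_{d,d'\in\cD}\lcm(d,d'),\qquad\delta:=\frac{\pi}{m},\qquad\omega:=-e^{i\delta}.
\]
Because $m$ is odd, $\omega$ has order $m$.

If $e^{i\alpha}$ and $e^{i\alpha'}$ are poles of orders $d$ and $d'$, then $\alpha-\alpha'$ is an even multiple of $\pi/\lcm(d,d')$, while $\alpha-\alpha'-\pi$ is an odd multiple. So Lemma \ref{lem:herglotz} applies. Here $F(x)=K(x)K(\omega x)$. Thus $A^*$ corresponds to the points $\zeta=e^{i\alpha}$ such that both $\zeta$ and $\zeta\omega$ are poles, and $\lambda_\alpha=\rho_K(\zeta)\rho_K(\zeta\omega)$. Lemma \ref{lem:roots} shows that $A^*$ is nonempty. By \eqref{eqn:flat}, \eqref{eqn:parseval}, and \eqref{eqn:phase}, we have $4|\langle c_K(k)\omega^k\rangle|=\sum_{\alpha\in A^*}\lambda_\alpha$. Therefore
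\begin{equation}
\label{eqn:squeeze}
0<\big|\langle c_K(k)\omega^k\rangle\big|\leq\frac{\pi}{2m}.
\end{equation}

We now evaluate this mean directly. Expanding the product, we have
\[
c_K(k)=\frac12\Big(1-\prod_{n\in T(K)}(1-2\cdot\one_{n\mid k})\Big)=\sum_{n\geq1}\gamma_n\one_{n\mid k},\qquad
\gamma_n:=\sum_{\substack{\emptyset\neq S\subseteq T(K)\\ \lcm S=n}}(-2)^{|S|-1}.
\]
The integer $\gamma_n$ is odd if and only if $n\in T(K)$. If $\xi$ has order $q$, then
\[
\langle c_K(k)\xi^k\rangle=\sum_{n\equiv0\ (\mathrm{mod}\ q)}\frac{\gamma_n}{n}.
\]
This is nonzero when $q$ is the largest index with $\gamma_q\neq0$. In that case \eqref{eqn:flat} and \eqref{eqn:parseval} show that $\xi$ is a quotient of two poles, so $q\leq m$. Hence $\gamma_n=0$ for all $n>m$, and $\langle c_K(k)\omega^k\rangle=\gamma_m/m$.

Now \eqref{eqn:squeeze} reads $0<|\gamma_m|\leq\pi/2$. Since $\pi/2<2$, we conclude that $\gamma_m=\pm1$, and so $m\in T(K)$. No element of $\cD$ exceeds $m$, so \eqref{eqn:divides} gives $m\in\cD$. For each $d\in\cD$, we then have $\lcm(d,m)\leq m$, which means that $d\mid m$. By \eqref{eqn:divides}, the elements of $T(K)$ also divide $m$.
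\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Theorem \ref{thm:main} will follow by induction from the next statement.

\begin{theorem}
\label{thm:lcm}
If $G\in\Gamma$ is alternating and $T(G)$ is nonempty, then $T(G)$ contains its least common multiple.
\end{theorem}

Let $G=\prod_n\tau_n^{f_n}$ be as in the theorem. Put $T=T(G)$ and $L=\lcm T=2^tM$, where $M$ is odd, and write
\[
R(x):=\frac{G(x)}{1-x}=\sum_{k=0}^\infty a_kx^k.
\]
By \eqref{eqn:waves}, there is a sign $\varepsilon$ such that $a_{k+L}=\varepsilon a_k$ for all $k\geq0$. Hence
\begin{equation}
\label{eqn:R}
R(x)=\frac{P_L(x)}{1-\varepsilon x^L},\qquad P_L(x):=\sum_{k=0}^{L-1}a_kx^k.
\end{equation}
We apply Lemma \ref{lem:mod2} to $P_L$, and we keep the notation $Q=(1-x)P_L$ and $\cE$ from that lemma. In particular, $f_n=0$ unless $n\mid L$.

Applying Lemma \ref{lem:descent} $t$ times, we see that
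\[
G_t:=\prod_{n\mid M}\tau_n^{f_{2^tn}}
\]
is flat. It is not equal to $1$, because some element of $T$ is divisible by $2^t$. The function
\[
K(x):=G_t(\varepsilon x)=G_t(x)^{\varepsilon}
\]
is then flat too, and $T(K)=\{n:2^tn\in T\}$.

We next locate the poles of $K$. The quotient $G(x)/G_t(x^{2^t})$ involves only factors $\tau_n$ with $2^t\nmid n$, so it has no zero or pole of level $t+1$. Thus for $d\mid M$, the function $G_t$ behaves at the roots of unity of order $2d$ as $G=Q/(1-\varepsilon x^L)$ does at those of order $2^{t+1}d$. If $\varepsilon=1$, it has simple zeros there when $d\in\cE$. If $\varepsilon=-1$, it has simple poles there when $d\notin\cE$. In the remaining cases it is finite and nonzero there. Since $K(-x)=1/K(x)$, it follows that the set of orders of the poles of $K$ is
\[
\cD=\begin{cases}\cE&\text{if }\varepsilon=1,\\ \{d\mid M:d\notin\cE\}&\text{if }\varepsilon=-1.\end{cases}
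\]

Theorem \ref{thm:top} therefore gives an integer $m\in\cD$ which is divisible by every element of $\cD$. Moreover,
\[
L':=2^tm
\]
belongs to $T$, and it is divisible by every multiple of $2^t$ in $T$. To prove Theorem \ref{thm:lcm}, we must show that $m=M$.

Suppose that $m\neq M$. Let $\cC$ be the set of classes of zeros and poles of $G$ which do not divide $m$. The odd part of some element of $T$ fails to divide $m$, so $\cC$ is nonempty by Lemma \ref{lem:basic} (1). It consists of divisors of $M$, and it is disjoint from $\cD$. We derive a contradiction for each value of $\varepsilon$.

\subsection{Case 1: $\varepsilon=-1$}

Let $d\in\cC$. Since $d\notin\cD$, we have $d\in\cE$. By Lemma \ref{lem:mod2} (2), the zeros of $Q$ of class $d$ are the roots of unity of order $2^{t+1}d$, each with multiplicity one. The same is true of $1+x^L$. So $G=Q/(1+x^L)$ has no zero or pole of class $d$, which contradicts the definition of $\cC$.

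\subsection{Case 2: $\varepsilon=1$}

Here $\cD=\cE$. We have $t\geq1$, for otherwise $G=K$ and $\cC$ would be empty. Away from $x=1$, the functions $R$ and $G$ have the same zeros and poles. From \eqref{eqn:R}, Lemma \ref{lem:mod2}, and Lemma \ref{lem:basic} (2), we read off the following facts.
\begin{enumerate}
\item[(a)] Every root of unity of class $m$ and level at most $t$ is a pole of $R$, since $m\in\cE$.
\item[(b)] A zero or pole of $R$ whose class divides $m$ has order dividing $2^{t+1}m$.
\item[(c)] Any other zero or pole of $R$ has order dividing $2^td$ for some $d\in\cC$.
\item[(d)] Each class in $\cC$ contains a pole of $R$.
\end{enumerate}
Define
\[
\ell:=\max_{d\in\cC}\lcm(m,d),\qquad\delta:=\frac{2\pi}{2^t\ell},\qquad\omega:=e^{i\delta},
\]
and note that $\ell\mid M$ and $\ell\geq3m$. We will evaluate the sum
\[
S:=\sum_{\zeta^{L'}=1}\overline{\rho_R(\zeta)}\,\rho_R(\zeta\omega)
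\]
in two ways.

We first show that $S=0$. By \eqref{eqn:waves}, we have $a_{k+L/2}=\sigma_ka_k$, where
\[
\sigma_k:=\prod_{n\in T}w_n(k)\,w_n(k+L/2).
\]
If $n\in T$ and $2^t\nmid n$, then $n\mid L/2$, and the factor indexed by $n$ does not depend on $k$. If $n\in T$ and $2^t\mid n$, then $n\mid L'$, and the factor indexed by $n$ has period $L'$. Hence $\sigma_k$ has period $L'$. The poles of $R$ are $L$-th roots of unity, so \eqref{eqn:fourier} gives
\[
a_k^*:=\frac{L'}{L}\sum_{j=0}^{L/L'-1}a_{k+jL'}=\sum_{\zeta^{L'}=1}\overline{\rho_R(\zeta)}\,\zeta^k.
\]
The periodicity of $\sigma_k$ implies that $a^*_{k+L/2}=\sigma_ka^*_k$. Since $\sigma_k^2=1$, the sequence $a_k^*a_k$ has period $L/2$. But $\omega^{L/2}=-1$, and therefore
\[
S=\langle a_k^*a_k\,\omega^k\rangle=0.
\]

We now show that $S\neq0$. Let $\zeta=e^{i\alpha}$ satisfy $\zeta^{L'}=1$, and let $e^{i\theta}$ be a zero or pole of $R$. By (b) and (c), the difference $\theta-\alpha$ is an integer multiple of
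\[
\frac{2\pi}{2^{t+1}m}\qquad\text{or of}\qquad\frac{2\pi}{2^t\lcm(m,d)}\quad\text{for some }d\in\cC.
\]
Each of these numbers is at least $\delta$, so $\theta\notin(\alpha,\alpha+\delta)$. By \eqref{eqn:real}, we may write
\[
R(e^{i\theta})=i\kappa e^{-i\theta/2}\widetilde R(\theta),\qquad\widetilde R(\theta):=\frac{\widetilde G(\theta)}{2\sin(\theta/2)},
\]
where $\widetilde R$ is real on $\R$. This gives
\[
\overline{\rho_R(\zeta)}\,\rho_R(\zeta\omega)=e^{-i\delta/2}\Res_\alpha\widetilde R\cdot\Res_{\alpha+\delta}\widetilde R.
\]
By the sign rule, every nonzero term of $S$ is a negative real multiple of $e^{-i\delta/2}$.

It remains to exhibit one nonzero term. Choose $d\in\cC$ with $\lcm(m,d)=\ell$. By (d), there is some $j\leq t$ such that the roots of unity of order $2^jd$ are poles of $R$. Write $\omega=\omega_1\omega_2$, where $\omega_1$ has order $\ell$ and $\omega_2$ has order $2^t$. By Lemma \ref{lem:roots}, we have $\omega_1=\xi'/\xi$, where $\xi$ has order $m$ and $\xi'$ has order $d$. Let $\eta$ have order $2^j$, and put $\zeta=\xi\eta/\omega_2$. Then $\zeta^{L'}=1$, and $\zeta$ is a pole of $R$ by (a). Also, $\zeta\omega=\xi'\eta$ has order $2^jd$, so it is a pole as well. Thus $S\neq0$.

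This contradiction completes the proof of Theorem \ref{thm:lcm}.\qed

\subsection{Completion of the proof}

We claim that $T(G)$ is a chain whenever $G\in\Gamma$ is alternating. This is clear if $T(G)$ is empty. Otherwise, let $L$ and $\varepsilon$ be as in \eqref{eqn:R}. We have
\[
\frac{G(x)\tau_L(x)^{\varepsilon}}{1-x}=\frac{P_L(x)}{1+\varepsilon x^L},
\]
so $G\tau_L^\varepsilon$ is alternating. By Theorem \ref{thm:lcm}, we have $L\in T(G)$, and hence $T(G\tau_L^\varepsilon)=T(G)\setminus\{L\}$. By induction on $|T(G)|$, this set is a chain. Its elements divide $L$, and the claim follows.

For a chain $T$ of divisors of $N$, define
\begin{equation}
\label{eqn:PT}
P_{N,T}(x):=\sum_{k=0}^{N-1}\Big(\prod_{n\in T}w_n(k)\Big)x^k.
\end{equation}

\begin{lemma}
\label{lem:chain}
The polynomial $P_{N,T}$ has the form \eqref{eqn:nested}.
\end{lemma}

\begin{proof}
Extend $T$ to a chain $1=n_0\mid n_1\mid\cdots\mid n_r=N$ in which each ratio $p_i=n_i/n_{i-1}$ is prime. If $k=\sum_{i=1}^rk_in_{i-1}$ with $0\leq k_i<p_i$, then
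\[
\lfloor k/n_j\rfloor=\sum_{i>j}k_i\,\frac{n_{i-1}}{n_j}
\]
is an integral linear form in $k_1,\ldots,k_r$. Hence $\prod_{n\in T}w_n(k)=\prod_is_i^{k_i}$ for certain signs $s_i$ independent of $k$. Summing over $k$ gives $P_{N,T}(x)=\prod_{i=1}^r\Phi_{p_i}(s_ix^{n_{i-1}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in the introduction that each polynomial \eqref{eqn:nested} is a cyclotomic Littlewood polynomial. Conversely, let $P$ be a cyclotomic Littlewood polynomial of length $N$. We may assume that $P(0)=1$. By Lemma \ref{lem:reduction}, $G=(1-x)P/(1-x^N)$ is an alternating element of $\Gamma$, so $T=T(G)$ is a chain. Its elements divide $N$ by Lemma \ref{lem:mod2} (4), and $P=P_{N,T}$ by \eqref{eqn:waves}. Now apply Lemma \ref{lem:chain}.
\end{proof}

\section{Proofs of Corollary \ref{cor:count} and Theorem \ref{thm:series}}
\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:count}]
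We have shown that the cyclotomic Littlewood polynomials of length $N$ are exactly the polynomials $\pm P_{N,T}$. Since $w_N(k)=1$ for $0\leq k<N$, we may restrict to chains $T$ of proper divisors of $N$. Two distinct such chains give distinct polynomials: if $n$ is the least element of their symmetric difference, then the coefficients of $x^n$ in \eqref{eqn:PT} differ.

Exactly half of these chains contain $1$. The chains $1=n_0<n_1<\cdots<n_j$ of proper divisors correspond bijectively to the ordered factorizations
\[
N=\frac{n_1}{n_0}\cdots\frac{n_j}{n_{j-1}}\cdot\frac{N}{n_j}.
\]
So there are $2H(N)$ chains, and the overall sign gives $4H(N)$ polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Put $R(x)=\sum_{k\geq0}a_kx^k$. If (2) holds, then $(a_k)$ has period $N=2\max(T\cup\{1\})$, so $R=P_{N,T}/(1-x^N)$. By Lemma \ref{lem:chain}, $R$ has no zeros in $\D$.

Suppose that (1) holds, and let $N$ be an eventual period of $(a_k)$. Then $P=(1-x^N)R$ is an integer polynomial with $P(0)=1$ and no zeros in $\D$. By considering the product of its zeros, we see that its leading coefficient is $\pm1$ and that its zeros all lie on $\Sone$. For $k\geq N$, the coefficient of $x^k$ in $P$ is the even integer $a_k-a_{k-N}$, so it cannot be the leading coefficient. Hence $P=\sum_{k<N}a_kx^k$ is a cyclotomic Littlewood polynomial of length $N$. By Lemma \ref{lem:reduction}, $G=(1-x)R$ is an alternating element of $\Gamma$. Therefore $T(G)$ is a chain, and (2) follows from \eqref{eqn:waves}.
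\end{proof}

\begin{thebibliography}{9}

\bibitem{AC}
S. Akhtari and K.-K. S. Choi, \emph{On the Littlewood cyclotomic polynomials}, J. Number Theory \textbf{128} (2008), 884--894.

\bibitem{AD}
N. Aronszajn and W. F. Donoghue, \emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part}, J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{BC}
P. Borwein and K.-K. S. Choi, \emph{On cyclotomic polynomials with $\pm1$ coefficients}, Experiment. Math. \textbf{8} (1999), 399--407.

\bibitem{BCF}
P. Borwein, K.-K. S. Choi, and R. Ferguson, \emph{Norms of cyclotomic Littlewood polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 315--326.

\bibitem{BDM}
P. Borwein, E. Dobrowolski, and M. J. Mossinghoff, \emph{Lehmer's problem for polynomials with odd coefficients}, Ann. of Math. (2) \textbf{166} (2007), 347--366.

\bibitem{Du}
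P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{HC}
S. Hong and W. Cao, \emph{Notes on a Borwein and Choi's conjecture of cyclotomic polynomials with coefficients $\pm1$}, arXiv:1807.11693.

\bibitem{Lj}
W. Ljunggren, \emph{On the irreducibility of certain trinomials and quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem{Th}
R. Thangadurai, \emph{A note on a conjecture of Borwein and Choi}, Arch. Math. (Basel) \textbf{78} (2002), 386--396.

\end{thebibliography}

\end{document}
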